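\documentclass[twoside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Aeq}{\widetilde{A}_{\ell}}
\newcommand{\Ale}{\widetilde{A}_{\leq\ell}}

\newtheorem{Lem}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\title[Global continuability via Stokes' theorem]{Families of periodic orbits: global continuability via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global continuation theorem of Kvalheim and Bloch for a nondegenerate periodic orbit over which a closed 1-form has nonzero integral. If the branch through the orbit came to an end, Sard's theorem would produce a compact oriented surface bounded by one of its orbits, contradicting Stokes' theorem. The argument applies directly to $C^1$ families, uses no bifurcation theory or index theory, and reduces the theorem's four ways for a branch to escape to two. The original wording takes for granted that removing the orbit leaves only the pieces issuing from it in the two parameter directions. We prove the theorem for those pieces with no added hypothesis. We also show that other pieces occur only if orbits of arbitrarily long period accumulate on the given one, and that the literal wording can then be false.
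\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $Q$ be a smooth manifold, and consider a $C^1$ family of ordinary differential equations
\begin{equation}\label{eq:ode}
\dot{x}=f(x,\mu)\eqqcolon f_\mu(x),\qquad (x,\mu)\in Q\times\R.
\end{equation}
A periodic orbit without the Floquet multiplier $+1$ survives small changes of $\mu$, and one would like to know how far the resulting branch extends. Kvalheim and Bloch \cite{KB} answered this question for orbits over which some closed 1-form has nonzero integral. This paper contains (i) a proof of their theorem, in a stronger form, from the theorems of Sard and Stokes, and (ii) an example showing that one point in its wording needs correction.

The subject has two traditions. Fuller \cite{Ful}, Alexander and Yorke \cite{AY78}, and Chow and Mallet-Paret \cite{CMP} treat a period, not necessarily minimal, as an additional unknown. Mallet-Paret and Yorke \cite{MPY} and Alligood and Yorke \cite{AlY} work in $(x,\mu)$-space and follow orbits through their bifurcations. In that setting a locally continuable orbit need not be globally continuable \cite{AMPY}, and the 1-form in \cite{KB} serves to exclude this behavior. Both the statement and the proof in \cite{KB} belong to the second tradition. We keep the setting of the statement and take our method from the first.

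\subsection{Discussion of related continuation results}\label{sec:related}

Our standing hypotheses are those of \cite[Thm~1]{KB}.
\begin{itemize}
\item[(H)] The family $f$ is $C^1$, and $\eta$ is a closed $C^1$ 1-form on an open set $M\subset Q\times\R$. The periodic orbit $\gamma$ of $f_{\mu_0}$ has image $\Gamma\subset M$ and does not have $+1$ as a Floquet multiplier. The number $\ell\coloneqq|\int_\gamma\eta|$ is positive.
\end{itemize}
Here orbits of $f_\mu$ are regarded as lying in $Q\times\{\mu\}$, and the Floquet multipliers are the eigenvalues of a linearized Poincar\'e map.

Let $X$ be the restriction of the vector field $(f,0)$ to $M$. A \emph{periodic point} is a point $p$ on a nonstationary periodic orbit of $X$. We write $\tau(p)$ for its minimal period, and $w(p)$ for the absolute value of the integral of $\eta$ once around its orbit. Let $\Aeq$ and $\Ale$ be the connected components containing $\Gamma$ of the sets $\{w=\ell\}$ and $\{w\leq\ell\}$ of periodic points.

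\begin{Def}[{\cite[Def.~3]{KB}}]\label{def:KB}
The orbit $\gamma$ is \emph{$(\eta,\ell)$-globally continuable} if $\Ale\setminus\Gamma$ is connected, or if, whenever a component $B$ of $\Ale\setminus\Gamma$ contains a component $B'$ of $\Aeq\setminus\Gamma$, one of the following holds:
\begin{enumerate}
\item\label{alt:1} no compact subset of $M$ contains $B'$;
\item\label{alt:2} the closure of $B'$ in $M$ contains an equilibrium whose linearization has purely imaginary eigenvalues;
\item\label{alt:3} $\tau$ is unbounded on $B'$;
\item\label{alt:4} $B'\neq B$.
\end{enumerate}
\end{Def}

Theorem~1 of \cite{KB} asserts that (H) implies $(\eta,\ell)$-global continuability. Its proof, modeled on \cite{AlY}, has two stages. The first treats generic $C^5$ families, using Sotomayor's genericity theorem \cite{Sot} and the local structure of saddle-node and period-doubling bifurcations. The second passes to $C^1$ families by an approximation argument that controls the periods and integrals of all nearby orbits.

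We avoid both stages by perturbing the equation for closed trajectories instead of the vector field. The solutions of the perturbed equation are no longer orbits of anything. They do form an oriented surface, and Stokes' theorem needs nothing more.

The underlying principle is due to Fuller \cite{Ful}: an isolated compact set of closed trajectories carries a first homology class that is unchanged by deformation. It was developed by Franzosa \cite{Fra} and by Geoghegan and Nicas \cite{GN}; see also \cite{Wru}. Lemma~\ref{lem:key} below is a directly proved instance of this principle, and we use no result from those papers. Isolating a compact component is a familiar step in global bifurcation theory \cite{Rab}, and examining the boundary of a regular level set is the classical approach to degree \cite{Mil}. Our contribution is the reduction of the theorem of \cite{KB} to this one lemma, together with the sharper conclusion and the example.

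\subsection{Main results}\label{sec:main}

Under (H), the implicit function theorem applied to a Poincar\'e map gives $\delta>0$ and a $C^1$ family of periodic orbits $\Gamma_\mu\subset M\cap(Q\times\{\mu\})$, for $|\mu-\mu_0|\leq\delta$, with $\Gamma_{\mu_0}=\Gamma$. Their minimal periods $\tau_\mu$ are $C^1$ in $\mu$. These orbits are homotopic in $M$, so $w=\ell$ on each of them. Define the two \emph{half-branches}
\[
\Gamma^{+}\coloneqq\bigcup_{\mu_0<\mu\leq\mu_0+\delta}\Gamma_\mu,
\qquad
\Gamma^{-}\coloneqq\bigcup_{\mu_0-\delta\leq\mu<\mu_0}\Gamma_\mu,
\]
and let $B^\pm$ be the component of $\Ale\setminus\Gamma$ containing $\Gamma^\pm$. Shrinking $\delta$ does not change $B^\pm$.

\begin{restatable}[Global continuability]{Th}{ThmMain}\label{th:main}
Assume \textup{(H)}. If $B^+\neq B^-$, then each of $B^+$ and $B^-$ either lies in no compact subset of $M$ or contains orbits of arbitrarily large minimal period.
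\end{restatable}

In the language of Definition~\ref{def:KB}, this gives the following.

\begin{restatable}[The Kvalheim--Bloch theorem]{Co}{CoKB}\label{co:KB}
Assume \textup{(H)}.
\begin{enumerate}
\item[(a)] Either $B^+=B^-$, or one of the alternatives \eqref{alt:1}, \eqref{alt:3}, \eqref{alt:4} holds for each $B\in\{B^+,B^-\}$ and each component $B'\subset B$ of $\Aeq\setminus\Gamma$.
\item[(b)] If $\tau$ is bounded on some neighborhood of $\Gamma$ in $\Ale$, then $\Ale\setminus\Gamma=B^+\cup B^-$, and $\gamma$ satisfies Definition~\ref{def:KB} word for word.
\end{enumerate}
\end{restatable}

\begin{Rem}[The wording of the original theorem]\label{rem:wording}
Part (a) is \cite[Thm~1]{KB} with the components of $\Ale\setminus\Gamma$ understood to be $B^+$ and $B^-$, so that ``connected'' means that the two half-branches rejoin. This is the reading used in the proof in \cite{KB}, which encloses the component under study in a set meeting the local branch on one side of $\mu_0$ only. It is also the reading used in the proof of \cite[Thm~3]{KB}, on which the applications there rest.

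If the wording is taken literally, \cite[Thm~1]{KB} is false. In \S\ref{sec:example} the half-branches rejoin in a closed loop, yet $\Ale\setminus\Gamma$ is disconnected because an unrelated family of long orbits accumulates on $\Gamma$. Part (b) shows that such accumulation is the only obstruction to the literal statement, and the example shows that the hypothesis of (b) cannot be deleted.
\end{Rem}

The existence theorem \cite[Thm~2]{KB}, read in the same way, follows at once. For $\cc\subset Q\times\R$ and an interval $J$, put $\cc_J\coloneqq\cc\cap(Q\times J)$.

\begin{restatable}[Global existence of periodic orbits]{Th}{ThmExist}\label{th:exist}
Assume \textup{(H)} and $B^+\neq B^-$, and let $B\in\{B^+,B^-\}$. Suppose that $B\subset\cc\subset M$ and that, for some $\mu^*<\mu_0$,
\begin{enumerate}
\item[(i)] $B$ does not meet $Q\times\{\mu^*\}$,
\item[(ii)] $\eta(X)>0$ on $\cc_{[\mu^*,\infty)}$, and
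\item[(iii)] $\cc_{[\mu^*,\mu]}$ is compact for every $\mu\geq\mu^*$.
\end{enumerate}
Then $B$ contains a periodic orbit of $f_\mu$ for every $\mu>\mu_0$.
\end{restatable}

The version with $\mu^*>\mu_0$ is obtained by replacing $\mu$ with $-\mu$.

\subsection{Outline of the sequel}

In \S\ref{sec:zero} we write the set of closed trajectories as the zero set of a map, and prove a continuation lemma for zero sets. In \S\ref{sec:families} we deduce Theorem~\ref{th:main} and its consequences. The example is in \S\ref{sec:example}; no proof depends on it. Appendix~\ref{app} states the textbook facts (A1)--(A4) that we use.

\section{Zero sets}\label{sec:zero}

\subsection{Background on closed trajectories}\label{sec:background}

Assume (H). Let $\Phi^t(x,\mu)=(\Phi^t_\mu(x),\mu)$ be the maximal flow of $X$ on $M$; it is $C^1$. Define
\[
Z\coloneqq\{(p,t)\in M\times\R\colon \Phi^t(p)=p\},
\qquad
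I(p,t)\coloneqq\int_0^t\eta\big(X(\Phi^s(p))\big)\,ds.
\]
The set $Z$ includes equilibria, the time $t=0$, and multiply traversed orbits.

\begin{Lem}\label{lem:const}
The function $I$ is locally constant on $Z$.
\end{Lem}

\begin{proof}
The number $I(p,t)$ is the integral of $\eta$ over the loop $s\mapsto\Phi^{st}(p)$, $0\leq s\leq1$. Nearby points of $Z$ give uniformly close loops, which are therefore homotopic in $M$. Now apply (A3).
\end{proof}

By (A1) we may take $Q$ to be a submanifold of $\R^N$ and fix a smooth retraction $r\colon U\to Q$ of an open neighborhood of $Q$. Let $\Omega\subset\R^{N+2}$ be the open set of $(y,\mu,t)\in U\times\R\times\R$ such that $(r(y),\mu)\in M$ and $\Phi^t(r(y),\mu)$ is defined. Define $F\colon\Omega\to\R^N$ and $\pi\colon\Omega\to M$ by
\[
F(y,\mu,t)\coloneqq y-\Phi^t_\mu(r(y)),
\qquad
\pi(y,\mu,t)\coloneqq(r(y),\mu).
\]
At a zero of $F$ we have $y\in Q$, and hence $r(y)=y$. So $F^{-1}(0)=Z$, and $\pi(p,t)=p$ on $Z$.

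The local branch lifts to a compact $C^1$ embedded cylinder
\[
E\coloneqq\bigcup_{|\mu-\mu_0|\leq\delta}\Gamma_\mu\times\{\tau_\mu\}\subset Z,
\]
with boundary circles $\Sigma^\pm\coloneqq\Gamma_{\mu_0\pm\delta}\times\{\tau_{\mu_0\pm\delta}\}$.

\begin{Lem}\label{lem:regular}
If $\delta$ is small enough, then $\D F$ is surjective at every point of $E$.
\end{Lem}

\begin{proof}
Surjectivity is an open condition, so it suffices to consider a point $(x,\mu_0,\tau_{\mu_0})$ with $(x,\mu_0)\in\Gamma$. Put $L\coloneqq\D_x\Phi^{\tau_{\mu_0}}_{\mu_0}$. The derivative of $F$ with respect to $(y,t)$ is
\[
(v,s)\longmapsto v-L(\D_xr\,v)-sf_{\mu_0}(x).
\]
The map induced by $L$ on $\T_xQ/\R f_{\mu_0}(x)$ has the Floquet multipliers as its eigenvalues, and none of them is $1$. Hence the pairs $(v,s)$ with $v\in\T_xQ$ are mapped onto $\T_xQ$. An arbitrary pair $(v,s)$ is mapped to $v$ modulo $\T_xQ$. So the image is $\R^N$.
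\end{proof}

We fix such a $\delta$ from now on.

\subsection{Global continuation for zero sets}

The next lemma involves no dynamics. Note that under its hypotheses $Z$ is a $C^1$ surface near $E$, so that the interior $E^\circ\coloneqq E\setminus(\Sigma^+\cup\Sigma^-)$ of the cylinder is open in $Z$.

\begin{Lem}\label{lem:key}
Let $\Omega\subset\R^{N+2}$ be open, let $F\colon\Omega\to\R^N$ be $C^1$, and let $Z=F^{-1}(0)$. Let $E\subset Z$ be a compact $C^1$ embedded cylinder, with boundary circles $\Sigma^\pm$, along which $\D F$ is surjective. Suppose that $\int_{\Sigma^+}\omega\neq0$ for some closed $C^1$ 1-form $\omega$ on $\Omega$. If the component $C$ of $Z\setminus E^\circ$ containing $\Sigma^+$ is compact, then it contains $\Sigma^-$.
\end{Lem}

\begin{proof}
Suppose that $C$ is compact and does not contain $\Sigma^-$. Since $\Sigma^-$ is connected, it is disjoint from $C$. We construct a compact oriented surface with boundary $\Sigma^+$.

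The set $Y\coloneqq Z\setminus E^\circ$ is closed in $\Omega$, hence locally compact. By (A4) there is a compact set $K$, open in $Y$, with $C\subset K\subset Y\setminus\Sigma^-$. Choose an open set $V\supset K$ whose closure $\overline V$ is a compact subset of $\Omega$ disjoint from the closed set $Y\setminus K$. Then
\begin{equation}\label{eq:V}
\Sigma^+\subset V,\qquad \Sigma^-\cap\overline V=\varnothing,\qquad Z\cap\partial V\subset E^\circ.
\end{equation}

Next we perturb $F$ away from $E$. Let $\chi\colon\Omega\to[0,1]$ be a smooth function that equals $1$ on an open set $W\supset E$ and has compact support $R$ on which $\D F$ is surjective. By (A2) there are smooth maps $H$, arbitrarily $C^1$-close to $F$ on $\overline V$, having $0$ as a regular value. Put
\[
G\coloneqq F+(1-\chi)(H-F).
\]
For $H$ close enough to $F$, the map $G$ inherits two properties of $F$: it has no zero on the compact set $\partial V\setminus W$, and its derivative is surjective on the compact set $R\cap\overline V$. Since $G=F$ on $W$, the first property and \eqref{eq:V} give
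\begin{equation}\label{eq:G}
G^{-1}(0)\cap\partial V\subset E^\circ.
\end{equation}
Since $G=H$ off $R$, the second property shows that $0$ is a regular value of $G|_V$. Thus $G^{-1}(0)\cap V$ is a $C^1$ surface, oriented by the normal frame $\nabla G_1,\dots,\nabla G_N$.

Finally, let
\[
S\coloneqq\big(G^{-1}(0)\cap V\big)\setminus E^\circ.
\]
The sets $G^{-1}(0)$ and $Z$ coincide in $W$, so $E^\circ$ is open in $G^{-1}(0)$ and $S$ is an oriented surface with boundary $V\cap(\Sigma^+\cup\Sigma^-)=\Sigma^+$. By \eqref{eq:G}, replacing $V$ with $\overline V$ does not change $S$, so $S$ is compact. Stokes' theorem (A3) now gives
\[
\int_{\Sigma^+}\omega=\pm\int_S d\omega=0,
\]
a contradiction.
\end{proof}

\section{Families of periodic orbits}\label{sec:families}

We return to the objects of \S\ref{sec:background}.

\ThmMain*

\begin{proof}
Suppose that $B^+$ has compact closure $P$ in $M$ and that $\tau\leq T$ on $B^+$. We show that $B^+=B^-$; the argument with the signs exchanged is the same. Let $C$ be the component of $Z\setminus E^\circ$ containing $\Sigma^+$.

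\emph{Step 1: $\pi(C)\subset B^+$.}
By Lemma~\ref{lem:const}, $|I|=\ell>0$ on $C$. So if $(p,t)\in C$, then $p$ is not an equilibrium and $t\neq0$. As $C$ is connected, $t>0$. Hence $p$ is a periodic point, and
\begin{equation}\label{eq:k}
t=k\,\tau(p),\qquad w(p)=\ell/k\qquad\text{for some integer }k\geq1.
\end{equation}
If $p$ were in $\Gamma$, we would have $k=1$ and $(p,t)\in E^\circ$, which is excluded. Thus $\pi(C)$ is a connected subset of $\{w\leq\ell\}$ that misses $\Gamma$ and meets $\Gamma^+$. It therefore lies in $B^+$.

\emph{Step 2: $C$ is compact.}
The set $B^+$ is a union of orbits, so $P$ is compact and invariant. The flow is therefore defined on $P\times\R$, and $Z_a\coloneqq Z\cap(P\times[0,a])$ is compact for every $a$. By Lemma~\ref{lem:const}, $|I|$ takes finitely many values on $Z_T$. For $(p,t)\in C$ we have $(p,\tau(p))\in Z_T$ by Step~1, so the number $\ell/k=|I(p,\tau(p))|$ in \eqref{eq:k} is one of these values. Hence $k$ has an upper bound $k_0$ on $C$, and $C$ is a closed subset of $Z_{k_0T}$.

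\emph{Step 3: conclusion.}
The form $\omega\coloneqq\pi^*\eta$ on $\Omega$ is closed and $C^1$, and $|\int_{\Sigma^+}\omega|=\ell\neq0$. Lemmas~\ref{lem:regular} and~\ref{lem:key} give $\Sigma^-\subset C$. By Step~1, $B^+$ then meets $\Gamma^-$, so $B^+=B^-$.
\end{proof}

\CoKB*

\begin{proof}
(a) If $B^+\neq B^-$ and \eqref{alt:4} fails, then $B'=B$, and Theorem~\ref{th:main} gives \eqref{alt:1} or \eqref{alt:3}.

(b) We first check that $\Gamma^-\cup\Gamma\cup\Gamma^+$ is a neighborhood of $\Gamma$ in $\Ale$. Otherwise there are points $p_n\in\Ale$ outside this set with $p_n\to p\in\Gamma$. By hypothesis we may assume that $\tau(p_n)$ converges to some $t$, and $t>0$ because $X(p)\neq0$. Then $(p,t)\in Z$, so $t=k\tau_{\mu_0}$ with $k\geq1$. For large $n$, Lemma~\ref{lem:const} gives $k\ell=w(p_n)\leq\ell$, so $k=1$ and $(p,t)\in E^\circ$. Since $E^\circ$ is open in $Z$, it contains $(p_n,\tau(p_n))$ for large $n$, contrary to the choice of $p_n$.

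It follows that every nonempty open and closed subset of $\Ale\setminus\Gamma$ contains a half-branch. Indeed, such a set would otherwise miss both half-branches, and so be open and closed in the connected set $\Ale$. In particular, $\Ale\setminus\Gamma$ has no partition into three nonempty open sets. So either it is connected, or it has exactly two components, each containing a half-branch. In the second case these are $B^+\neq B^-$, and (a) applies.
\end{proof}

\ThmExist*

\begin{proof}
Suppose that $B$ misses $Q\times\{\mu_1\}$ for some $\mu_1>\mu_0$. Since $B$ is connected and contains a half-branch, (i) shows that it lies in $\cc_{[\mu^*,\mu_1]}$. This set is compact by (iii), and $\eta(X)\geq\epsilon>0$ on it by (ii). Hence $\epsilon\,\tau(p)\leq w(p)\leq\ell$ for all $p\in B$, which contradicts Theorem~\ref{th:main}.
\end{proof}

\section{An example}\label{sec:example}

This section justifies Remark~\ref{rem:wording}. Let $Q=(\R/2\pi\Z)\times\R^2$, with coordinates $(\theta,u,v)$, and take $\eta=d\theta$ on $M=Q\times\R$. Fix a smooth function $\psi\geq0$ on $\R$ whose zero set is $[-1,1]$, and consider
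\begin{equation}\label{eq:example}
\begin{split}
\dot\theta&=u,\\
\dot u&=v,\\
\dot v&=-u\big[(u^2-2)^2+\mu^2-1\big]-\big(\mu^2+\psi(u)\big)v.
\end{split}
\end{equation}

\begin{Prop}\label{prop:example}
The orbit $\Gamma=\{u=1,\ v=0,\ \mu=0\}$ of \eqref{eq:example} satisfies \textup{(H)} with $\ell=2\pi$, but does not satisfy Definition~\ref{def:KB} taken literally.
\end{Prop}

\begin{proof}
The equations for $(u,v)$ form a planar system that does not involve $\theta$. At $\mu=0$ its linearization at $(1,0)$ has eigenvalues $\pm2$. The orbit $\Gamma$ has period $2\pi$, so its multipliers are $e^{\pm4\pi}$, and (H) holds with $\ell=2\pi$.

We list all periodic orbits. Each one projects to an equilibrium or to a nonconstant periodic orbit of the planar system.

The planar equilibrium $(0,0)$ gives only equilibria of \eqref{eq:example}. The other planar equilibria give two tori of periodic orbits,
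\[
\Theta^\pm\coloneqq\{v=0,\ (u^2-2)^2+\mu^2=1,\ \pm u>0\}.
\]
On them $w=2\pi$ and $\tau=2\pi/|u|$. Moreover $|u|\geq1$ there, with equality on exactly one orbit of each torus, at $\mu=0$.

For the remaining orbits, let $g_\mu$ be the primitive of $u[(u^2-2)^2+\mu^2-1]$ with $g_\mu(0)=0$. The energy $\frac12v^2+g_\mu(u)$ has time derivative $-(\mu^2+\psi(u))v^2$. On a nonconstant planar periodic orbit, $v\neq0$ for a dense set of times. Such an orbit therefore has $\mu=0$ and stays in the strip $|u|\leq1$. Since $g_0'(u)=u(u^2-1)(u^2-3)$, the function $g_0$ is even and strictly increasing on $[0,1]$. So these orbits are exactly the energy levels filling the punctured disk
\[
D\coloneqq\{(u,v)\colon |u|<1,\ 0<\tfrac12v^2+g_0(u)<g_0(1)\}.
\]
Each is preserved by the symmetry $(u,v)\mapsto(-u,-v)$ of the planar system, so $\int u\,dt=0$ over its period. Consequently every point of
\[
\Lambda\coloneqq\{(u,v)\in D,\ \mu=0\}\subset Q\times\R
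\]
is periodic, with $w=0$.

The set $\Lambda$ is connected, and its closure meets both tori because $(\pm1,0)\in\overline D$. Hence
\[
\Ale=\Theta^+\cup\Lambda\cup\Theta^-,\qquad \Aeq=\Theta^+.
\]
Now $\Ale\setminus\Gamma$ is disconnected, since $u>1$ on $B\coloneqq\Theta^+\setminus\Gamma$ and $u<1$ on $\Lambda\cup\Theta^-$. The open cylinder $B$ is a component of both $\Ale\setminus\Gamma$ and $\Aeq\setminus\Gamma$. Its closure $\Theta^+$ is compact and contains no equilibrium, and $\tau\leq2\pi$ on it. All four alternatives fail for $B'=B$.
\end{proof}

\begin{Rem}
Here $B^+=B^-=B$, in agreement with Theorem~\ref{th:main}. The example also shows that \cite[Thm~2]{KB} needs the same reading. Its literal hypotheses hold for the component $B$, with $\cc=\Theta^+$ and $\mu^*=-2$, yet \eqref{eq:example} has no periodic orbit for $\mu>1$.
\end{Rem}

\appendix
\section{Standard results}\label{app}

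Besides the implicit function theorem and the $C^1$ dependence of flows on initial data, the proofs use the following facts.

\medskip\noindent
\textbf{(A1) Embedding.} \emph{Every smooth manifold embeds in some $\R^N$, and its image is a smooth retract of an open neighborhood.} See \cite[Ch.~6]{Lee}.

\medskip\noindent
\textbf{(A2) Regular values.} \emph{Let $F\colon\Omega\to\R^N$ be $C^1$ on an open subset of a Euclidean space, and let $P\subset\Omega$ be compact. There are smooth maps $H\colon\Omega\to\R^N$, arbitrarily $C^1$-close to $F$ on $P$, having $0$ as a regular value.} Cut off and mollify $F$, then subtract a small regular value of the resulting smooth map. Such values exist by Sard's theorem \cite[\S\S2--3]{Mil}.

\medskip\noindent
\textbf{(A3) Stokes' theorem.} \emph{If $\omega$ is a $C^1$ 1-form on an open subset of a Euclidean space, and $S$ is a compact oriented $C^1$ surface with boundary in that set, then $\int_{\partial S}\omega=\int_Sd\omega$. A closed $C^1$ 1-form on a manifold has equal integrals over homotopic $C^1$ loops.} See \cite[Ch.~16]{Lee} for the smooth case. The $C^1$ case follows by a partition of unity and approximation, since the integrals depend continuously on the form and on the parametrizations in the $C^1$ topology.

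\medskip\noindent
\textbf{(A4) \v{S}ura-Bura's theorem.} \emph{Let $C$ be a compact component of a locally compact Hausdorff space $Y$, and let $O\supset C$ be open. There is a compact open set $K$ with $C\subset K\subset O$.} To see this, take a compact neighborhood $P\subset O$ of $C$. A component of a compact Hausdorff space is the intersection of the open and closed sets containing it \cite[Thm~6.1.23]{Eng}. By compactness, some open and closed subset $K$ of $P$ contains $C$ and misses the frontier of $P$. This $K$ is compact and open in $Y$.

\end{document}
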